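# A short proof that an automorphism with trivial contraction group is distal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raja and Shah proved that the positive powers of an automorphism of a locally compact group act distally if and only if its contraction group is trivial. We give a direct proof. Apart from basic Lie theory and linear algebra, it uses only the Peter–Weyl and Gleason–Yamabe theorems. It needs no decomposition theorem for contraction groups and assumes none of the previously known special cases.

## 1. Introduction

All groups are Hausdorff, homomorphisms are continuous, and automorphisms are bicontinuous. The *contraction group* of an endomorphism $\alpha$ of $G$ is
$$C(\alpha)=\{g\in G:\ \alpha^n(g)\to e \text{ as } n\to\infty\}.$$
A semigroup $\Sigma$ of automorphisms acts *distally* if, for all $x\ne y$, the closure of $\{(\sigma x,\sigma y):\sigma\in\Sigma\}$ misses the diagonal. Considering $x^{-1}y$ shows that this is equivalent to $e\notin\overline{\Sigma x}$ for every $x\neq e$.

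**Theorem** (Raja–Shah [RS, Theorem 4.1]). *Let $\alpha$ be an automorphism of a locally compact group $G$. Then $\{\alpha^n\}_{n\in\mathbb N}$ acts distally on $G$ if and only if $C(\alpha)=\{e\}$. In particular, $\{\alpha^n\}_{n\in\mathbb Z}$ acts distally if and only if $C(\alpha)=C(\alpha^{-1})=\{e\}$.*

### Previous work

For connected Lie groups the two-sided criterion follows from work of Abels [A1, A2]. The totally disconnected case is due to Jaworski and Raja [JR], and the compact case to Jaworski [J2].

The only proof of the general theorem that I know of is the one in [RS]. It combines three substantial results:

1. Jaworski's theorem that a weakly contractive automorphism is contractive modulo a compact subgroup.
2. The compact case, which is Theorem 13.2 of the 62-page paper [J2].
3. A decomposition $C_L(\alpha)=C(\alpha)L$ of the contraction group modulo a compact invariant subgroup $L$, under a hypothesis on the identity component [RS, Theorem 4.2].

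The third result rests in turn on approximation by Lie groups, on the Hazod–Siebert theorem for Lie groups [HS], and on the Baumgartner–Willis theorem for totally disconnected groups [BW] with its non-metrizable extension [J1].

### What is new

The contribution of this note is the proof. It covers all locally compact groups, with no countability assumption, and uses none of 1–3.

The main observation is that it suffices to find small compact subgroups, with Lie quotient, that are mapped *into* themselves by $\alpha^{-1}$. When $C(\alpha)$ is trivial, an elementary lemma on endomorphisms of compact groups (Lemma 1) provides them. The rest is linear algebra in the Lie quotients.

Some of the devices have precedents. The passage to the closure of the subgroup $P$ in Section 3 is taken from [RS]. The groups $F(i,j)$ in Lemma 1 are a version of the follower groups in the theory of group shifts [KS]. For profinite groups, Lemma 1 is contained in [BGT, Theorem A]. The intersections in Step 1 resemble the first step of Willis's tidying procedure [W]. The map $E$ in Step 2 is Lashof's exponential map [L].

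### Classical facts used

Lie groups may have any number of components.

* **Peter–Weyl.** The finite-dimensional unitary representations of a compact group separate its points.
* **Gleason–Yamabe** [MZ, T]. Every identity neighbourhood of a locally compact group contains a compact subgroup $N$ that is normal in some open subgroup $O$, with $O/N$ a Lie group.

A Lie group has *no small subgroups*: some identity neighbourhood contains no nontrivial subgroup. By Gleason–Yamabe, the converse holds for locally compact groups. In particular, a locally compact group with an injective homomorphism into a Lie group is a Lie group.

Finally, every decreasing sequence of closed subgroups of $U(d)$ stabilizes, since first the dimension and then the number of components does.

## 2. Two lemmas

**Lemma 1.** *If $\alpha$ is an endomorphism of a compact group $K$, then $K=C(\alpha)\,\alpha(K)$. In particular, $\alpha$ is onto if $C(\alpha)=\{e\}$.*

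*Proof.* We show that $C(\alpha)$ meets any given left coset $D$ of $\alpha(K)$. By compactness of $D$ and Zorn's lemma, there is a minimal closed subgroup $S\le K$ such that $\alpha(S)\subseteq S$ and $S\cap D\ne\emptyset$. Fix $s\in S\cap D$. We prove that $s\in C(\alpha)$.

Let $\pi:S\to U(d)$ be a representation, and put $\pi_n=\pi\circ\alpha^n|_S$. For $i,j\ge0$ define a closed subgroup of $U(d)$ by
$$F(i,j)=\{\pi_{i+j}(g):\ g\in S,\ \ \pi_n(g)=1\text{ for } i\le n<i+j\}.$$
Then
$$F(i,j+1)\subseteq F(i+1,j)\subseteq F(i,j).$$
The first inclusion drops a condition, and the second replaces $g$ by $\alpha(g)$. So $F$ decreases in both variables.

There is an $m$ such that
$$F(m,j)=F(m+1,j)\quad\text{for all } j\ge 0. \tag{1}$$
Otherwise choose, for each $m$, a $j_m$ for which equality fails, and pass to a subsequence along which $j_m$ is nondecreasing. For $m<m'$ in this subsequence,
$$F(m',j_{m'})\subseteq F(m+1,j_m)\subsetneq F(m,j_m).$$
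This gives a strictly decreasing sequence of closed subgroups of $U(d)$, which is impossible.

Starting from $s_0=s$, we construct $s_j\in S\cap D$ with $\pi_n(s_j)=1$ for $m\le n<m+j$. Given $s_j$, the element $\pi_{m+j}(s_j)$ lies in $F(m,j)$, hence in $F(m+1,j)$ by (1). So some $h\in S$ satisfies
$$\pi_n(\alpha(h))=\pi_n(s_j)\quad\text{for } m\le n\le m+j,$$
and we put $s_{j+1}=s_j\,\alpha(h)^{-1}$.

A cluster point of $(s_j)$ lies in $D$ and in the closed subgroup $S'=\bigcap_{n\ge m}\ker\pi_n$. Since $\alpha(S')\subseteq S'$, minimality gives $S'=S$. Thus $\pi(\alpha^n(s))=1$ for all $n\ge m$.

As $\pi$ was arbitrary, Peter–Weyl shows that $e$ is the only cluster point of $(\alpha^n(s))$ in the compact group $S$. Hence $\alpha^n(s)\to e$. ∎

Let $T$ be a linear operator on a finite-dimensional real vector space $V$. Then $V$ splits uniquely into invariant subspaces as $V^s\oplus V'$, where the complex eigenvalues of $T$ have modulus $<1$ on $V^s$ and modulus $\ge1$ on $V'$. We call $V^s$ the *stable subspace*. On it, $T^n\to0$.

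**Lemma 2.**

(a) *If $0$ is in the closure of $\{T^nv:n\ge0\}$, then $v\in V^s$.*

(b) *A linear surjection intertwining two operators maps the stable subspace onto the stable subspace.*

*Proof.* (a) Let $Z$ be the span of the vectors $T^nv$, and let $\lambda$ be an eigenvalue of $T|_Z$. Choose a nonzero linear map $\xi:Z\to\mathbb C$ with $\xi T=\lambda\xi$. Then $\xi(T^nv)=\lambda^n\xi(v)$, so $\xi(v)\neq0$, and the hypothesis forces $|\lambda|<1$. Hence $Z\subseteq V^s$.

(b) An intertwining map respects both summands of the splitting. ∎

## 3. Proof of the theorem

Distality clearly implies $C(\alpha)=\{e\}$. The statement for $\mathbb Z$ follows from the statement for $\mathbb N$, applied to $\alpha$ and $\alpha^{-1}$.

So assume that $C(\alpha)=\{e\}$ and that $\alpha^{n_i}(x)\to e$ for some net $(n_i)$ in $\mathbb N$. We must show that $x=e$. The set
$$P=\{g\in G:\ \alpha^{n_i}(g)\to e\}$$
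is a subgroup containing $x$, and $\alpha(P)=P$. Replacing $G$ by $\overline P$, **we assume that $P$ is dense in $G$, and prove that $G$ is trivial.**

Write $\beta=\alpha^{-1}$. Let $\mathcal M$ be the set of compact normal subgroups $M$ of $G$ such that $\beta(M)\subseteq M$ and $G/M$ is a connected Lie group.

### Step 1. Every identity neighbourhood contains a member of $\mathcal M$

Take $N$ and $O$ as in the Gleason–Yamabe theorem, with $N$ inside the given neighbourhood. Consider the compact groups
$$N_m=\bigcap_{n=1}^m\beta^n(N)\quad(m\ge1),\qquad K=\bigcap_{n\ge1}\beta^n(N).$$
We have $\alpha(K)=N\cap K\subseteq K$. Lemma 1, applied to $\alpha|_K$, gives $K=\alpha(K)\subseteq N$.

Since $O/N$ has no small subgroups, there is an open set $U\supseteq N$ such that every subgroup contained in $U$ lies in $N$. The groups $N_m$ decrease to $K\subseteq U$, so by compactness some $N_m$ lies in $U$, and hence in $N$. Put $M=N_m$. Then
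$$\beta(M)=\beta(N\cap N_m)=N_{m+1}\subseteq M.$$

Let $O'$ be the open subgroup $\bigcap_{n=1}^m\beta^n(O)$. The homomorphism
$$O'\to(O/N)^m,\qquad g\mapsto(\alpha(g)N,\dots,\alpha^m(g)N)$$
has kernel $M$, so $O'/M$ is a Lie group. Let $H/M$ be its identity component. Then $H$ is an open subgroup of $G$.

Since $M\subseteq\alpha(M)$, the open subgroup $H\cap\alpha(H)$ of $H$ contains $M$. As $H/M$ is connected, $H\cap\alpha(H)=H$. That is, $\beta(H)\subseteq H$.

If $g\in P$, then $\alpha^{n_i}(g)\in H$ for some $i$, so $g\in\beta^{n_i}(H)\subseteq H$. Since $H$ is closed and $P$ is dense, $H=G$. Thus $M\in\mathcal M$, as required.

It follows that $\bigcap\mathcal M=\{e\}$. It also follows that $\mathcal M$ is directed downwards: for $M_1,M_2\in\mathcal M$, the groups $G/M_1$ and $G/M_2$ have no small subgroups, so a sufficiently small member of $\mathcal M$ lies in $M_1\cap M_2$.

**Notation.** For $M\in\mathcal M$, let $q_M:G\to G/M$ be the quotient map and $\mathfrak g_M$ the Lie algebra of $G/M$. The map $\beta$ induces a surjective endomorphism $b_M$ of the connected Lie group $G/M$. Its derivative $B_M$ is surjective, hence an automorphism of $\mathfrak g_M$. Put $A_M=B_M^{-1}$, and let $\mathfrak s_M$ be the stable subspace of $A_M$.

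### Step 2. For every $M\in\mathcal M$, we have $\mathfrak s_M=0$

For $M'\subseteq M$, the natural surjection $\mathfrak g_{M'}\to\mathfrak g_M$ intertwines $A_{M'}$ and $A_M$. By Lemma 2(b), it maps $\mathfrak s_{M'}$ onto $\mathfrak s_M$.

Let $\mathfrak s=\varprojlim\mathfrak s_M$. Each projection $\mathfrak s\to\mathfrak s_M$ is onto. Indeed, the duals $\mathfrak s_M^*$ embed in their direct limit. A vector in $\mathfrak s_M=\mathfrak s_M^{**}$ therefore extends to a linear form on that limit, and such a form is an element of $\mathfrak s$.

Let $v=(v_M)\in\mathfrak s$. The compact cosets $q_M^{-1}(\exp v_M)$ decrease with $M$, so they have a common point $E(v)$. This point is unique because $\bigcap\mathcal M=\{e\}$.

Write $Av=(A_Mv_M)\in\mathfrak s$. From $b_M(\exp A_Mv_M)=\exp v_M$ we get $\beta(E(Av))=E(v)$, that is, $\alpha(E(v))=E(Av)$. Therefore, for every $M$,
$$q_M\big(\alpha^n(E(v))\big)=\exp(A_M^n v_M)\longrightarrow e .$$
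Since $\mathcal M$ has arbitrarily small members, $\alpha^n(E(v))\to e$ in $G$. Thus $E(v)\in C(\alpha)=\{e\}$.

So $\exp$ is trivial on the vector space $\mathfrak s_M$. As $\exp$ is injective near $0$, we conclude that $\mathfrak s_M=0$. Equivalently, **every eigenvalue of $B_M$ has modulus at most $1$.**

Now fix $M\in\mathcal M$, drop the subscripts, and write $L=G/M$.

### Step 3. The group $L$ is abelian

Define an operator $T$ on $\operatorname{End}(\mathfrak g)$ by $T(X)=AXA^{-1}$, and put $\varphi(g)=\operatorname{Ad}(q(g))-I$ for $g\in G$. The identity $\operatorname{Ad}(b(y))\,B=B\operatorname{Ad}(y)$, with $y=q(\alpha(g))$, gives
$$\varphi(\alpha(g))=T\varphi(g).$$
For $g\in P$ we thus have $T^{n_i}\varphi(g)\to0$. By Lemma 2(a), $\varphi(g)$ lies in the stable subspace of $T$. By density, this holds for all $g\in G$. Differentiating at the identity of $L$, we find that $\operatorname{ad}(\mathfrak g)$ lies in the stable subspace of $T$.

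The surjection $\operatorname{ad}:\mathfrak g\to\operatorname{ad}(\mathfrak g)$ intertwines $A$ and $T$, and the stable subspace of $A$ is zero by Step 2. Lemma 2(b) gives $\operatorname{ad}(\mathfrak g)=0$. Since $L$ is connected, it is abelian.

### Step 4. The group $L$ is trivial

Now $\exp:\mathfrak g\to L$ is a covering homomorphism. Its kernel $\Gamma$ is discrete, and $B\Gamma\subseteq\Gamma$. Suppose that $\mathfrak g\ne0$. We first find a nonzero $\xi\in\mathfrak g^*$ such that
$$\xi(\Gamma)\subseteq\mathbb Z\qquad\text{and}\qquad\sup_{n\ge0}\|\xi B^n\|<\infty. \tag{2}$$

If $\Gamma$ spans $\mathfrak g$, let $k=\mathbb Q$ and $W=\{\xi\in\mathfrak g^*:\xi(\Gamma)\subseteq\mathbb Q\}$. Otherwise let $k=\mathbb R$ and $W=\{\xi\in\mathfrak g^*:\xi(\Gamma)=0\}$. In both cases $W$ is a nonzero finite-dimensional $k$-vector space, preserved by the operator $\xi\mapsto\xi B$.

Let $p\in k[t]$ be an irreducible factor of the minimal polynomial of this operator on $W$. Choose a nonzero $\xi\in W$ with $\xi\,p(B)=0$. After multiplying $\xi$ by a positive integer, we have $\xi(\Gamma)\subseteq\mathbb Z$. Since $p$ has simple roots, $\xi$ is a sum of complex eigenvectors of the transpose of $B$. Their eigenvalues have modulus at most $1$ by Step 2. This proves (2).

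The formula $\chi(\exp v)=\xi(v)+\mathbb Z$ defines a nonzero homomorphism $\chi:L\to\mathbb R/\mathbb Z$. Let $g\in P$. Since $q(\alpha^{n_i}(g))\to e$, we can write $q(\alpha^{n_i}(g))=\exp v_i$ with $v_i\to0$. Applying $b^{n_i}$ gives $q(g)=\exp(B^{n_i}v_i)$. Hence, by (2),
$$\chi(q(g))=(\xi B^{n_i})(v_i)+\mathbb Z\longrightarrow0 .$$
So $\chi$ vanishes on the dense subgroup $q(P)$ of $L$, a contradiction. Therefore $\mathfrak g=0$, and $L$ is trivial.

We have shown that $G=M$ for every $M\in\mathcal M$. By Step 1, $G=\{e\}$, and so $x=e$. ∎

## 4. Remarks

The hypothesis $C(\alpha)=\{e\}$ is used exactly twice. In Step 1 it excludes a compact subgroup that $\alpha$ maps properly into itself, as multiplication by $p$ does with $\mathbb Z_p\subset\mathbb Q_p$. In Step 2 it excludes a contracted one-parameter subgroup, as for multiplication by $1/2$ on $\mathbb R$.

For totally disconnected groups, van Dantzig's theorem replaces Gleason–Yamabe and allows $O=N$. Then $H=M$, and the proof ends after Step 1. For compact groups, Gleason–Yamabe follows from Peter–Weyl. So Jaworski's theorem [J2, Theorem 13.2] needs only Peter–Weyl, basic Lie theory and linear algebra.
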